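\documentclass[reqno,11pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\interior}{int}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rb}{\overline{\mathbb{R}}{}^n}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}

\title[Sharp stability for quasiextremal distance domains]
{A sharp stability theorem for quasiextremal distance domains in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the quasiextremal distance constant $M(\Omega)$ of a bounded domain $\Omega\subset\R^n$ exceeds $2$ by at least a dimensional constant times the fraction of the smallest enclosing ball that $\Omega$ leaves uncovered. The same bound follows for the $n$th power of the norm of every $L^{1,n}$-extension operator. No regularity or topological assumptions are made. As a consequence, if $M(\Omega)=2+\eps$ with $\eps$ small, then every component of the exterior admits a $(1+C\eps)$-quasiconformal reflection and has a Reifenberg flat boundary of dimension at most $n-1+C\eps^2$. The powers of $\eps$ are optimal, and the flatness is also sufficient.
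\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A domain $\Omega\subset\Rb=\R^n\cup\{\infty\}$, $n\ge2$, is a quasiextremal distance domain, or a QED domain, if for some finite $M$ the conformal capacities satisfy
\begin{equation}\label{eq:qed}
\capa(E,F;\Rb)\le M\capa(E,F;\Omega)
\end{equation}
for all disjoint continua $E,F\subset\Omega$. The least such constant $M(\Omega)$ is a M\"obius invariant, and it equals $2$ for a ball. These domains were introduced by Gehring and Martio \cite{GM1985} for the purpose of extending quasiconformal mappings. They are closely tied to Sobolev extensions as well. Let $L^{1,n}$ be the homogeneous Sobolev space with the seminorm $\|\nabla u\|_{L^n}$, and for $\Omega\subset\R^n$ let $\Lambda(\Omega)$ be the infimum of $\|\mathcal E\|^n$ over all extension operators $\mathcal E\colon L^{1,n}(\Omega)\to L^{1,n}(\R^n)$. Extending the test functions for the capacity gives
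\begin{equation}\label{eq:MLambda}
M(\Omega)\le\Lambda(\Omega).
\end{equation}
In particular, uniform domains are QED domains by the theorem of Jones \cite{J1981}. Our subject is the opposite problem of reading the geometry of $\Omega$ from the value of $M(\Omega)$.

For Jordan domains in the plane this problem is well understood. Such a domain is QED if and only if it is a quasidisk \cite{GM1985}, that is, if and only if it admits a quasiconformal reflection. By a reflection we mean an involution of $\Rb$ that fixes $\partial\Omega$ pointwise and exchanges $\Omega$ with its exterior $\widetilde\Omega=\Rb\setminus\overline\Omega$. If $R(\Omega)$ denotes the infimum of the maximal dilatations of the reflections, then in every dimension
\begin{equation}\label{eq:MR}
M(\Omega)\le1+R(\Omega),
\end{equation}
see \cite{Y1992,Y1994}, and \cite{CY2017} for a refinement. Garnett and Yang \cite{GY1994} conjectured that in the plane \eqref{eq:MR} is an equality. This is false, see \cite{S2004}, but conformal welding and the Beurling--Ahlfors extension \cite{BA1956} still allow one to bound $R(\Omega)$ in terms of $M(\Omega)$.

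In space there is no such bound. Garc\'ia-Bravo, Rajala and Takanen \cite{GBRT2022} constructed a tame topological ball in $\R^3$ that is a Sobolev extension domain, and hence QED, although its boundary has Hausdorff dimension three. What remains is the stability problem: does a domain with $M(\Omega)$ close to $2$ resemble a ball, and does \eqref{eq:MR} have a converse for such domains? Yang \cite{Y1992} characterized the domains for which a companion constant $M^*(\Omega)$ is exactly $2$. Lower bounds and exact values for extension norms have been found for Lipschitz domains \cite{L2013} and planar sectors \cite{FI2026}, and an analogous stability problem for the Yamabe quotient is studied in \cite{MY2025}. To our knowledge, however, for $n\ge3$ it has been open even whether a topological ball with $M(\Omega)$ close to $2$ has a boundary of dimension less than $n$.

We solve the stability problem with optimal rates. Given a bounded set $Y\subset\R^n$ of positive measure, let $B_Y$ be the smallest closed ball containing it, and put
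\[
\delta(Y)=\frac{|B_Y\setminus Y|}{|B_Y|}.
\]
The main result is the following inequality.

\begin{theorem}\label{thm:main}
For every $n\ge2$ there is a constant $c(n)>0$ such that every bounded domain $\Omega\subset\R^n$ satisfies
\begin{equation}\label{eq:main}
M(\Omega)\ge2+c(n)\,\delta(\Omega).
\end{equation}
In particular, $\|\mathcal E\|^n\ge2+c(n)\delta(\Omega)$ for every extension operator $\mathcal E\colon L^{1,n}(\Omega)\to L^{1,n}(\R^n)$.
\end{theorem}

Some comments on the statement are in order. If $M(\Omega)=2$, then \eqref{eq:main} says that $\Omega$ is a ball up to a null set. In view of \cite{Y1992} we claim no priority for this limiting case; our contribution is the estimate. The deficit enters it linearly, and not quadratically as in the isoperimetric inequality.

Since only the left-hand side of \eqref{eq:main} is M\"obius invariant, the inequality improves itself. For a domain with non-empty exterior we define
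\[
\alpha(\Omega)=\sup\{\delta(\phi(\Omega))\,:\,\phi\text{ is a M\"obius transformation and }\phi(\Omega)\text{ is bounded}\}.
\]
Theorem \ref{thm:main} is then equivalent to
\begin{equation}\label{eq:maininv}
\alpha(\Omega)\le C(n)(M(\Omega)-2),
\end{equation}
and in this form it gives information at all locations and scales.

To describe this information, let us say that a domain $G$ with $\infty\in\partial G$ is \emph{$\beta$-flat} if for every $x\in\partial G\cap\R^n$ and every $r>0$ there is a unit vector $\xi$ such that, for $y\in B(x,r)$,
\[
(y-x)\cdot\xi>\beta r\ \Longrightarrow\ y\in G,\qquad (y-x)\cdot\xi<-\beta r\ \Longrightarrow\ y\notin\overline G .
\]
This is Reifenberg's condition, required at all scales. We write $\beta(G)$ for the infimum of such $\beta$. The normalization $\infty\in\partial G$ can always be reached by an inversion.

\begin{theorem}\label{thm:structure}
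There are constants $\eps_0(n)>0$ and $C(n)$ with the following property. Let $\Omega\subset\Rb$ be a domain with $M(\Omega)=2+\eps\le2+\eps_0(n)$, and let $G$ be a component of $\Rb\setminus\overline\Omega$ with $\infty\in\partial G$. Then
\begin{enumerate}
\item there is a $(1+C(n)\eps)$-biLipschitz involution of $\R^n$ that fixes $\partial G$ pointwise and exchanges $G$ with $\R^n\setminus\overline G$;
\item $G$ is diffeomorphic to a ball and $\beta(G)\le C(n)\eps$;
\item $\dim_{\mathcal H}(\partial G)\le n-1+C(n)\eps^2$.
\end{enumerate}
\end{theorem}

Notice that the hypothesis concerns only one side of the boundary, and that no initial flatness is assumed. When the exterior is connected, the conclusion can be reversed. We then obtain a geometric characterization of the almost extremal domains, and the Garnett--Yang relation $M-2=R-1$ holds near the ball up to a dimensional factor.

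\begin{theorem}\label{thm:equivalence}
Let $\Omega=\interior\overline\Omega$ be a domain with $\infty\in\partial\Omega$ whose exterior $\widetilde\Omega$ is non-empty and connected. If one of the numbers
\[
M(\Omega)-2,\qquad M(\widetilde\Omega)-2,\qquad\Lambda(\Omega)-2,\qquad R(\Omega)-1,\qquad\alpha(\Omega),\qquad\beta(\Omega)
\]
is at most a constant $\eps_1(n)>0$, then each of them is at most $C(n)$ times any other.
\end{theorem}

In Section \ref{sec:examples} we show that the rates in Theorems \ref{thm:main} and \ref{thm:structure} are optimal, that the smallness assumption cannot be dropped, and that there is no analogue for $L^{1,p}$-extensions when $n\ge3$ and $p\le n-1$. We make no attempt to find good values for the dimensional constants.

\section{Preliminaries}

From here on, $C$ and $c$ denote positive constants that depend only on $n$ and may differ from one occurrence to the next. Closures and boundaries are taken in $\Rb$, and all continua are non-degenerate. We write $\omega$ for the area of the unit sphere, $H=\{x_n>0\}$ and $H^-=\{x_n<0\}$. The mirror image of a point $x$ in $\partial H$ is $x^*$, and $v^*(x)=v(x^*)$ for a function $v$. The integral of $|\nabla u|^n$ is M\"obius invariant, and near $\infty$ the class $W^{1,n}_{loc}$ is defined by means of an inversion.

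\subsection{Inversions and balls}
For $z\in\R^n$ let $I_z(x)=(x-z)/|x-z|^2$. The Jacobian of $I_z$ has absolute value $|x-z|^{-2n}$, and
\begin{equation}\label{eq:inversion}
\frac{|I_z(x)-I_z(y)|}{|I_z(y)|}=\frac{|x-y|}{|x-z|}.
\end{equation}
Thus, for $z\in H^-$, the set $I_z(H)$ is the ball with center $I_z(z^*)$ and radius $|I_z(z^*)|=1/(2|z_n|)$. We often use the fact that a M\"obius transformation fixing $\infty$ is a similarity.

For a bounded set $Y$ of positive measure we define the volume radius, the barycenter and the covariance matrix by
\[
\varrho_Y=\Big(\frac{|Y|}{|B(0,1)|}\Big)^{1/n},\qquad b_Y=\frac1{|Y|}\int_Yy\,dy,\qquad\Sigma_Y=\frac1{|Y|}\int_Y(y-b_Y)\otimes(y-b_Y)\,dy.
\]
If $Y\subset B=\overline B(y_0,r)$ and $|B\setminus Y|\le\eta|B|$ with $\eta\le\frac12$, then a comparison with the integrals over $B$ gives
\begin{equation}\label{eq:moments}
|\varrho_Y-r|+|b_Y-y_0|\le C\eta r\qquad\text{and}\qquad\Big\|\Sigma_Y-\frac{r^2}{n+2}\Id\Big\|\le C\eta r^2.
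\end{equation}

\subsection{Capacity and potentials}
For disjoint continua $E,F\subset\Omega$, the capacity $\capa(E,F;\Omega)$ is the infimum of $\int_\Omega|\nabla u|^n$ over all $u\in C(\Omega)\cap W^{1,n}_{loc}(\Omega)$ with $u\le0$ on $E$ and $u\ge1$ on $F$. It agrees with the modulus of the curves joining $E$ to $F$ in $\Omega$, see \cite{H1975}. We define $m=m(E,F)\in(0,\infty)$ by
\[
\capa(E,F;\Rb)=\omega m^{1-n}.
\]
The infimum for $\Rb$ is attained, because points of a continuum are regular for the $n$-Laplacian \cite[Chapter 6]{HKM}. We call $m$ times the minimizer the \emph{potential} of $(E,F)$. It is a continuous function $v\colon\Rb\to[0,m]$, it is $n$-harmonic outside $E\cup F$, and
\[
v|_E=0,\qquad v|_F=m,\qquad\int_{\R^n}|\nabla v|^n=\omega m.
\]

We need the following consequence of the extremality of the Teichm\"uller ring, see \cite{G1961} and \cite[Section 7]{V1988}.

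\begin{proposition}\label{prop:teich}
There is an increasing function $T\colon[0,\infty)\to[0,\infty)$, depending only on $n$, with $T(t)\to0$ as $t\to0$ and $T(t)\le C+\log(1+t)$, such that
\[
m(E,F)\le T\Big(\frac{|x_1-x_3|}{|x_1-x_2|}\Big)\qquad\text{whenever }x_1,x_2\in E\text{ and }x_3,\infty\in F.
\]
\end{proposition}

We also use the interior regularity of $n$-harmonic functions, see for instance \cite{E1982}.

\begin{proposition}\label{prop:regularity}
There is $\gamma=\gamma(n)>0$ such that if $v$ is $n$-harmonic in $B(y,r)$ and has oscillation at most $1$ there, then $r|\nabla v(y)|\le C$, and $r|\nabla v(x)-\nabla v(y)|\le C(|x-y|/r)^\gamma$ for $x\in B(y,r/2)$.
\end{proposition}

\begin{lemma}\label{lem:level}
Let $v$ be the potential of $(E,F)$. Then
\begin{equation}\label{eq:level}
\int_{\{v\le s\}}|\nabla v|^n=\omega s\qquad\text{for }0\le s\le m.
\end{equation}
If $\infty\in F$, then also
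\begin{equation}\label{eq:growth}
v(x)\le T\Big(\frac{2\dist(x,E)}{\diam E}\Big)\qquad\text{for }x\in\R^n.
\end{equation}
\end{lemma}

\begin{proof}
The function $\min\{v,s\}-sv/m$ vanishes on $E\cup F$, and the first variation of the energy in its direction gives \eqref{eq:level}.

Let $0<s<v(x)$ and let $U$ be the component of $\{v>s\}$ containing $x$. It meets $F$, since otherwise replacing $v$ by $s$ in $U$ would lower the energy. Hence $\overline U$ is a continuum containing $x$ and $F$. Testing with $\min\{v,s\}/s$ and using \eqref{eq:level}, we get $m(E,\overline U)\ge s$. Now apply Proposition \ref{prop:teich} with $x_3=x$, with $x_1\in E$ closest to $x$, and with $x_2\in E$ such that $|x_1-x_2|\ge\frac12\diam E$.
\end{proof}

\subsection{QED domains}
The next result is \cite[Lemma 2.7]{GM1985}.

\begin{proposition}\label{prop:quasiconvex}
If $M(\Omega)\le3$, then any two points $x,y\in\Omega\cap\R^n$ can be joined in $\Omega$ by a curve of length at most $C|x-y|$.
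\end{proposition}

By the Arzel\`a--Ascoli theorem, the same is true with $\overline\Omega$ in place of $\Omega$. Quasiconvexity also lets us use continua that meet the boundary; compare \cite{Y1992}.

\begin{lemma}\label{lem:closure}
Suppose that $\overline\Omega\ne\Rb$ and $M(\Omega)\le3$. Let $E,F\subset\overline\Omega$ be disjoint continua, and let $w\in C(\overline\Omega)\cap W^{1,n}_{loc}(\Omega)$ satisfy $w\le0$ on $E$ and $w\ge1$ on $F$. Then
\[
\capa(E,F;\Rb)\le M(\Omega)\int_\Omega|\nabla w|^n.
\]
\end{lemma}

\begin{proof}
We may assume that $\Omega$ is bounded and that the integral is finite. Take a finite $1/k$-net in $E$, move each of its points into $\Omega$ by less than $1/k$, and join the pairs at distance at most $5/k$ by Proposition \ref{prop:quasiconvex}. This produces continua $E_k\subset\Omega$ that converge to $E$ in the Hausdorff distance. Choose $F_k$ in the same way. By \eqref{eq:qed} and the continuity of $w$, the numbers $m_k=m(E_k,F_k)$ satisfy
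\[
\limsup_{k\to\infty}\omega m_k^{1-n}\le M(\Omega)\int_\Omega|\nabla w|^n.
\]
In particular, they stay away from zero. Let $v_k$ be the potential of $(E_k,F_k)$. For large $k$, the inversions at points of $F_k$ are uniformly biLipschitz near $E$, so \eqref{eq:growth} gives $\max_Ev_k\to0$. Symmetrically, $\max_F(m_k-v_k)\to0$. Hence $\capa(E,F;\Rb)\le\omega m_k(m_k-o(1))^{-n}$, and the claim follows.
\end{proof}

\section{Proof of the lower bound}\label{sec:main}

This section contains the proof of Theorem \ref{thm:main}. We test \eqref{eq:qed} with two small continua placed where $\Omega$ touches its enclosing ball, and we use both their potential and a reflected copy of it. Reflecting in the sphere shows that $\alpha(\Omega)$ is small. This lets us build a reflection in the boundary itself, and the second reflection yields the linear rate. The five lemmata that carry out these steps are stated where they are needed, and their proofs follow the proof of the theorem.

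\begin{proof}[Proof of Theorem \ref{thm:main}]
Write $M=M(\Omega)=2+\eps$ and $\alpha=\alpha(\Omega)$. We prove \eqref{eq:maininv}. Since $\alpha\le1$, we may assume that $M\le3$.

We say that $\Omega$ is in \emph{normal position} if $\Omega\subset H$ and $0,\infty\in\overline\Omega$. In this position we measure the missing volume by
\[
\nu_k=2^{-kn}\big|\{x\in H\setminus\Omega\,:\,2^k\le|x|<2^{k+1}\}\big|,\qquad f_k=\sum_{l\in\mathbb Z}2^{-n|l|}\nu_{k+l}\qquad(k\in\mathbb Z),
\]
and by
\[
d(z)=\frac{|I_z(H\setminus\Omega)|}{|I_z(H)|}\qquad(z\in H^-).
\]
Clearly $\nu_k\le f_k\le C$. The first lemma reduces the theorem to a bound for $f_0$.

\begin{lemma}\label{lem:normal}
If $\Omega$ is in normal position, then $d(-re_n)\le\alpha$ for all $r>0$, and
\begin{equation}\label{eq:dz}
d(z)\le Ct^{-2n}f_k\qquad\text{whenever }0<t\le1,\quad|z|\le2^{k+5}\quad\text{and}\quad z_n\le-t2^k.
\end{equation}
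Moreover, $\alpha\le C\sup f_0$, where the supremum is taken over all M\"obius images of $\Omega$ that are in normal position.
\end{lemma}

From now on $\Omega$ stands for an arbitrary such image. Given integers $i<j$, we call $(E,F)$ an \emph{$(i,j)$-condenser} if both $2^{-i}E$ and $2^jI_0(F)$ are continua in $\overline B(0,1)$ that contain $0$ and have diameter at least $\frac12$. Every continuum $Y$ through $0$ and $\infty$ contains one: take the component of $0$ in $Y\cap\overline B(0,2^i)$ and the component of $\infty$ in $Y\setminus B(0,2^j)$.

The two ends of a condenser are symmetric. The inversion $I_0$ preserves normal position, the values of $d$, and the energy. It turns $f_k$ into a number comparable to $f_{-k}$, and it exchanges the roles of $E$ and $F$, with $m-v$ in place of $v$. We therefore write estimates only for the end at $0$. Put
\[
\vartheta(t)=t^{1/2}+T(4t^{1/(2n)}),\qquad0<t\le1,
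\]
so that $\vartheta(t)\to0$ as $t\to0$. The second lemma says that the potential of a long condenser behaves like $\log|x|$, uniformly in the shape of the continua.

\begin{lemma}\label{lem:potential}
There is an integer $L=L(n)\ge10$ such that the potential $v$ of every $(i,j)$-condenser with $j-i\ge2L$ has the following properties.
\begin{enumerate}
\item $(j-i)\log2\le m\le C(j-i)$.
\item $|x||\nabla v(x)|\le C$ for $2^{i+1}\le|x|\le2^{j-1}$.
\item $|x||\nabla v(x)|\ge\frac12$ for $2^{i+L}\le|x|\le2^{j-L}$.
\item The integral of $|\nabla v|^n$ over $B(0,2^{i+5})$ is at most $C$, and its integral over $B(0,2^{i+5})\cap\{|x_n|<t2^i\}$ is at most $C\vartheta(t)$.
\end{enumerate}
\end{lemma}

For $j-i\ge2L$ we write
\[
S(i,j)=\sum_{i+L\le k<j-L}\nu_k .
\]
Reflecting the potential in $\partial H$ gives a first bound for these sums.

\begin{lemma}\label{lem:flat}
We have $\eps\ge0$ and
\[
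S(i,j)\le C\eps(j-i)+C\,T\big(C(f_i+f_j)^{1/n}\big).
\]
\end{lemma}

To exploit a bound of this kind we have to choose $i$ and $j$ well. Suppose that for some $a\ge0$ we know that
\begin{equation}\label{eq:crude}
S(i,j)\le C\eps(j-i)+Ca\qquad\text{whenever }j-i\ge2L.
\end{equation}
Then the sum of any $\ell\ge1$ consecutive numbers $\nu_k$ is at most $C(\eps\ell+a)$. By the definition of $f_k$, the same holds for the numbers $f_k$. Thus, for every integer $N\ge L$, there are $i\in[-2N,-N]$ and $j\in[N,2N]$ with
\begin{equation}\label{eq:choice}
f_i+f_j\le C\Big(\eps+\frac aN\Big)\qquad\text{and}\qquad f_0\le S(i,j)+C2^{-N}(\eps+a).
\end{equation}
Here the last term bounds the part of the series for $f_0$ with $|l|\ge N-L$.

Lemma \ref{lem:flat} gives \eqref{eq:crude} with $a=1$. Using the lemma once more with the indices from \eqref{eq:choice}, and then Lemma \ref{lem:normal}, we obtain
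\[
\alpha\le C\eps N+C\,T\big(C(\eps+1/N)^{1/n}\big)+C2^{-N}\qquad\text{for all }N\ge L.
\]
Consequently,
\begin{equation}\label{eq:qualitative}
\alpha\to0\quad\text{as}\quad\eps\to0,\qquad\text{at a rate depending only on }n.
\end{equation}

The fourth lemma turns the smallness of $\alpha$ into a reflection. It is purely geometric and does not use the QED property.

\begin{lemma}\label{lem:reflection}
There is $\alpha_0(n)>0$ with the following property. Let $\Omega$ be any domain with $\alpha=\alpha(\Omega)\le\alpha_0(n)$, let $G$ be a component of $\Rb\setminus\overline\Omega$ with $\infty\in\partial G$, and put $X=\Rb\setminus G$. Then $G$ is diffeomorphic to a ball, and there is a $(1+C\alpha)$-biLipschitz involution $\sigma$ of $\R^n$ that fixes $\partial G$ pointwise and maps $G$ diffeomorphically onto $\interior X$. Moreover, for every $z\in G$:
\begin{enumerate}
\item[(R1)] $I_z(\sigma(z))$ is the barycenter of $I_z(X)$.
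\item[(R2)] $|x-\sigma(z)|\le(1+C\alpha)|x-z|$ for $x\in X\cap\R^n$, and $|x-\sigma(z)|\ge(1-C\alpha)|x-z|$ for $x\in\overline G\cap\R^n$.
\item[(R3)] The ratio of any two singular values of $D\sigma(z)$ is at most $1+C\delta(I_z(X))$.
\end{enumerate}
\end{lemma}

Using $\sigma$ near the two continua, and the reflection in $\partial H$ between them, makes all the errors linear. This is the last lemma.

\begin{lemma}\label{lem:curved}
There is $c_1(n)>0$ such that if $0<t\le1$ and $\alpha\le c_1(n)t$, then
\[
S(i,j)\le C\eps(j-i)+C\vartheta(t)\alpha+C\min\{\alpha,\,t^{-2n}(f_i+f_j)\}.
\]
\end{lemma}

Assume that $\alpha\le c_1(n)t$. Lemma \ref{lem:curved} then gives \eqref{eq:crude} with $a=\alpha$. We use it again with the indices from \eqref{eq:choice} and take the supremum over normal positions. By Lemma \ref{lem:normal},
\[
\alpha\le C(N+t^{-2n})\eps+C\Big(\vartheta(t)+\frac{t^{-2n}}N+2^{-N}\Big)\alpha .
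\]
Fix first $t=t(n)$ and then $N=N(n)$ so that the coefficient of $\alpha$ on the right is at most $\frac12$. By \eqref{eq:qualitative}, the assumption $\alpha\le c_1(n)t$ holds when $\eps$ is below a dimensional threshold, and then $\alpha\le C\eps$. Above the threshold the same inequality follows from $\alpha\le1$. This proves \eqref{eq:maininv} and the theorem.
\end{proof}

It remains to prove the five lemmata.

\begin{proof}[Proof of Lemma \ref{lem:normal}]
For $z=-re_n$, the points $I_z(0)$ and $I_z(\infty)$ are antipodal on the boundary of the ball $I_z(H)$, and both lie in the closure of $I_z(\Omega)$. So $I_z(\overline H)$ is the smallest ball containing $I_z(\Omega)$, and $d(z)=\delta(I_z(\Omega))\le\alpha$.

If $z$ is as in \eqref{eq:dz}, then $|x-z|\ge ct\max\{|x|,2^k\}$ for all $x\in H$. Therefore
\[
d(z)=C|z_n|^n\int_{H\setminus\Omega}\frac{dx}{|x-z|^{2n}}\le Ct^{-2n}\sum_{l\in\mathbb Z}\frac{2^{kn}2^{ln}\nu_l}{\max\{2^l,2^k\}^{2n}}=Ct^{-2n}f_k.
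\]

Finally, let $\Omega'$ be a bounded M\"obius image of $\Omega$, say with $B_{\Omega'}=\overline B(0,1)$. By minimality, the origin is in the convex hull of $\overline{\Omega'}\cap\partial B(0,1)$. This set therefore contains two points $x,y$ with $x\cdot y\le0$. Choose a M\"obius map $\phi$ of $B(0,1)$ onto $H$ with $\phi(x)=0$ and $\phi(y)=\infty$, scaled so that $z=\phi(\infty)$ has norm one. Then $\phi(\Omega')$ is in normal position and $\phi(0)=z^*$. The invariance of cross ratios gives $|z-z^*|=|x-y|\ge\sqrt2$, so $z_n\le-\frac12$. Since $I_z\circ\phi$ is a similarity, $\delta(\Omega')$ equals the number $d(z)$ for $\phi(\Omega')$. By \eqref{eq:dz} this is at most $Cf_0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:potential}]
By scaling we may take $i=0$. None of the constants below depends on $L\ge10$.

Comparison with the annulus $\{1<|x|<2^j\}$ gives $m\ge j\log2$. By \eqref{eq:growth} and its counterpart at the other end,
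\begin{equation}\label{eq:twosided}
v(x)\le T(4\dist(x,E))\le T(4|x|)\qquad\text{and}\qquad m-v(x)\le T(2^{j+2}/|x|).
\end{equation}
Since $F$ contains a point with $|x|\le2^{j+2}$, the first inequality completes the proof of (1). Together with $m\ge j\log 2$, the two inequalities also show that the function
\[
h(x)=v(x)-\log|x|
\]
satisfies $|h|\le C$ for $1\le|x|\le2^j$. Proposition \ref{prop:regularity} now gives (2).

For (3), fix $y$ with $2^L\le|y|\le2^{j-L}$. Let $\zeta$ be a Lipschitz function that equals one on $\{|y|/2\le|x|\le2|y|\}$, vanishes outside $\{2^{1-L}|y|\le|x|\le2^{L-1}|y|\}$, and satisfies $|\nabla\zeta|\le C/(L|x|)$. Put
\[
V=|\nabla v|^{n-2}\nabla v-\big|\nabla\log|x|\big|^{n-2}\nabla\log|x|.
\]
This field is divergence free in the annulus. On the support of $\zeta$ the sum $|\nabla v|+|\nabla\log|x||$ is comparable to $1/|x|$ by (2). There the standard inequalities for the map $\xi\mapsto|\xi|^{n-2}\xi$ give
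\[
V\cdot\nabla h\ge c|x|^{2-n}|\nabla h|^2\qquad\text{and}\qquad|V|\le C|x|^{2-n}|\nabla h|.
\]
From $\int V\cdot\nabla(\zeta^2h)=0$ and the Cauchy--Schwarz inequality we get
\begin{equation}\label{eq:caccioppoli}
\int\zeta^2|x|^{2-n}|\nabla h|^2\le C\int h^2|x|^{2-n}|\nabla\zeta|^2\le\frac CL.
\end{equation}
Suppose that $|y||\nabla h(y)|>\frac12$. By Proposition \ref{prop:regularity} we then have $|y||\nabla h|\ge\frac14$ in $B(y,c|y|)$, and the left-hand side of \eqref{eq:caccioppoli} is at least $c$. This is impossible if $L=L(n)$ is large, and (3) follows.

The first claim of (4) follows from \eqref{eq:twosided} and \eqref{eq:level}. For the second, let $r=t^{1/(2n)}$. The same two formulas bound the energy of $v$ in $\{\dist(\cdot,E)<r\}$ by $\omega T(4r)$. In the rest of $B(0,32)$ we have $|\nabla v|\le C/r$ by Proposition \ref{prop:regularity}, so the rest of the slab contributes at most $Ctr^{-n}=Ct^{1/2}$.
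\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:flat}]
Let $(E,F)$ be an $(i,j)$-condenser in $\overline\Omega$ with potential $v$, and put
\[
s=\max_Ev^*+\max_F(m-v^*).
\]
By \eqref{eq:growth},
\begin{equation}\label{eq:s}
v^*(x)\le T(8\cdot2^{-i}x_n)\qquad\text{for }x\in E,
\end{equation}
and similarly at the other end. In particular, $s\le2T(8)$. Lemma \ref{lem:closure}, applied to affine functions of $v$ and of $v^*$, gives
\[
\omega m\le M\int_\Omega|\nabla v|^n\qquad\text{and}\qquad\omega(m-ns)\le\omega m^{1-n}(m-s)_+^n\le M\int_\Omega|\nabla v^*|^n\le M\int_{H^-}|\nabla v|^n .
\]
We add these inequalities and recall that the total energy of $v$ is $\omega m$. The result is
\[
M\int_{H\setminus\Omega}|\nabla v|^n\le\omega(\eps m+ns).
\]
Letting $j-i\to\infty$ shows that $\eps\ge0$. By (1) and (3) of Lemma \ref{lem:potential} we also get
\begin{equation}\label{eq:Ss}
S(i,j)\le C\eps(j-i)+Cs.
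\end{equation}

It remains to choose the condenser. Let $\kappa=(f_i+f_j)^{1/n}$. If $\kappa=0$, then all $\nu_k$ vanish. If $\kappa$ exceeds a dimensional constant, then any condenser in $\overline\Omega$ will do. So let $\kappa>0$ be small. We have
\[
|B(0,1)\cap H\setminus2^{-i}\Omega|\le f_i\le\kappa^n,
\]
so every point of the segment $[0,\frac34e_1]$ is within distance $C\kappa$ of $2^{-i}\Omega$. Take points spaced at most $\kappa$ apart along the segment, including its endpoints, and replace each one except $0$ by a nearby point of $2^{-i}\Omega$. Joining consecutive points by Proposition \ref{prop:quasiconvex}, we get a continuum in $2^{-i}\overline\Omega$ that contains $0$, has diameter at least $\frac12$, and lies within distance $C\kappa$ of the segment. We take it as $2^{-i}E$, and choose $F$ symmetrically. Now \eqref{eq:s} gives $s\le2T(C\kappa)$, and the lemma follows from \eqref{eq:Ss}.
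\end{proof}

The reflection in the next proof is related to those of Ahlfors and Weill \cite{AW1962} and Epstein \cite{E1986}, and it owes its M\"obius invariance to a barycenter, as does the extension of Douady and Earle \cite{DE1986}. Metrics of the type used below, with curvature expressed by a covariance matrix, appear in the work of Nayatani \cite{N1997}.

\begin{proof}[Proof of Lemma \ref{lem:reflection}]
The proof has three parts. In the first two we allow $\infty$ to lie anywhere.

\medskip
\noindent\emph{Part 1: A complete metric on $G$.}
If $\phi$ is a M\"obius map with $\infty\in\phi(G)$, then the complement of $B_{\phi(\Omega)}$ lies in $\phi(G)$. Hence $\phi(\Omega)\subset\phi(X)\subset B_{\phi(\Omega)}$, and so $\delta(\phi(X))\le\alpha$.

For $z\in G\cap\R^n$, let $\varrho(z)$, $b(z)$ and $\Sigma(z)$ be the volume radius, the barycenter and the covariance matrix of the compact set $X_z=I_z(X)$. Put
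\[
A=(2n+2)\Sigma-(\tr\Sigma)\Id .
\]
By \eqref{eq:moments},
\begin{equation}\label{eq:A}
\|\varrho^{-2}A-\Id\|\le C\delta(X_z)\le C\alpha\qquad\text{and}\qquad X_z\subset\overline B(b,(1+C\alpha)\varrho).
\end{equation}
With $w=I_z(x)$ we have
\[
|X_z|=\int_X\frac{dx}{|x-z|^{2n}},\qquad b=\frac1{|X_z|}\int_X\frac{w\,dx}{|x-z|^{2n}},
\]
as well as $\nabla_z|x-z|^{-2n}=2nw|x-z|^{-2n}$ and $D_zw=2w\otimes w-|w|^2\Id$. Differentiation under the integral sign gives
\begin{equation}\label{eq:derivatives}
\nabla\varrho=2\varrho b\qquad\text{and}\qquad Db=A+2b\otimes b-|b|^2\Id .
\end{equation}

Define
\[
g=\varrho^2|dz|^2\qquad\text{and}\qquad\sigma(z)=I_z^{-1}(b(z))\in\Rb .
\]
For a M\"obius map $\phi$, the map $I_{\phi(z)}\circ\phi\circ I_z^{-1}$ is a similarity with ratio $\|D\phi(z)\|^{-1}$. Thus $\phi$ carries the metric $g$ and the map $\sigma$ of $X$ to those of $\phi(X)$. This also defines them at $\infty$ if $\infty\in G$.

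If $\infty\in X$, then $0\in X_z$, and the largest norm of a point of $X_z$ is $1/\dist(z,X)$. By \eqref{eq:A} we then have
\begin{equation}\label{eq:quasihyperbolic}
c\le\varrho(z)\dist(z,X)\le1.
\end{equation}
So $g$ is comparable to the quasihyperbolic metric, and hence complete. By invariance it is complete in every position.

\medskip
\noindent\emph{Part 2: The map $\sigma$ is a bijection from $G$ onto $\interior X$.}
Let $q=\sqrt\varrho$. By \eqref{eq:derivatives} we have $\nabla\log\varrho=2b$, $\nabla q=qb$ and $D^2q=q(A+3b\otimes b-|b|^2\Id)$. The Hessian of $q$ with respect to $g$ is therefore
\begin{align*}
\nabla^2_gq&=D^2q-\nabla\log\varrho\otimes\nabla q-\nabla q\otimes\nabla\log\varrho+(\nabla\log\varrho\cdot\nabla q)\Id\\
&=q\,(A+|b|^2\Id-b\otimes b).
\end{align*}
By \eqref{eq:A}, along every unit speed geodesic in $G\cap\R^n$ we have
\begin{equation}\label{eq:convex}
q''\ge\lambda^2q,\qquad\text{where }\lambda=1-C\alpha\ge\tfrac12.
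\end{equation}

We first claim that
\begin{equation}\label{eq:outside}
|I_z(y)-b(z)|\ge\lambda\varrho(z)\qquad\text{for }y\in G\setminus\{z\}.
\end{equation}
This statement is M\"obius invariant, so we may assume that $y=\infty$. Then $X$ is bounded, and $q$ tends to zero at $\infty$. Since $G$ is connected and $g$ is complete, there is a minimizing geodesic from $\infty$ to $z$. Along it $q$ is positive and convex and starts from zero, so $q'\ge0$. By \eqref{eq:convex}, the quantity $(q')^2-\lambda^2q^2$ is non-decreasing, and hence non-negative. At the endpoint $z$ we get $\lambda q\le q'\le|\nabla q|/\varrho=q|b|/\varrho$. Since $I_z(\infty)=0$, this is \eqref{eq:outside}. Together with \eqref{eq:A} it shows that
\begin{equation}\label{eq:balls}
B(b,(1-C\alpha)\varrho)\subset X_z\subset\overline B(b,(1+C\alpha)\varrho).
\end{equation}
In particular, $\sigma(z)\in\interior X$.

Next let $y\in\interior X$, and move $y$ to $\infty$. Now $G$ is bounded, and $q\to\infty$ at $\partial G$ by \eqref{eq:quasihyperbolic}, so $q$ has a minimum. Any two points of $G$ are joined by a geodesic, so by \eqref{eq:convex} the minimum is the only critical point. The critical points of $q$ are the zeros of $b$, that is, the points with $\sigma(z)=\infty$. Hence $y$ has exactly one preimage. Moreover, $q$ is proper and its only critical point is a non-degenerate minimum. By Morse theory, $G$ is diffeomorphic to a ball.

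\medskip
\noindent\emph{Part 3: The estimates.}
We return to the position $\infty\in\partial G$. Property (R1) is the definition of $\sigma$. Since $0=I_z(\infty)\in\partial X_z$, the inclusions \eqref{eq:balls} give
\begin{equation}\label{eq:b}
(1-C\alpha)\varrho(z)\le|b(z)|=|\sigma(z)-z|^{-1}\le(1+C\alpha)\varrho(z).
\end{equation}
By \eqref{eq:inversion} we have $|x-\sigma(z)|/|x-z|=|I_z(x)-b|/|b|$. Thus (R2) follows from \eqref{eq:balls} and \eqref{eq:b}.

Let $Q=\Id-2b\otimes b/|b|^2$. This matrix is orthogonal, $Q^2=\Id$, and $Db=A-|b|^2Q$. Differentiating $\sigma(z)=z+b/|b|^2$, we find
\[
D\sigma=\Id+|b|^{-2}Q\,Db=|b|^{-2}QA.
\]
Now \eqref{eq:A} gives (R3). With \eqref{eq:b} it also shows that the singular values of $D\sigma$ lie in $[1-C\alpha,1+C\alpha]$. So $\sigma\colon G\to\interior X$ is a diffeomorphism. We extend it to an involution of $\R^n$, using its inverse on $\interior X$ and the identity on $\partial G$.

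By (R2), $|\sigma(y)-x|\le(1+C\alpha)|y-x|$ for all $y\in\R^n$ and $x\in\partial G\cap\R^n$. This gives $|\sigma(y_1)-\sigma(y_2)|\le(1+C\alpha)|y_1-y_2|$ when the segment $[y_1,y_2]$ meets $\partial G$. When it does not, the same inequality follows from the bound on the derivative. Being an involution, $\sigma$ is $(1+C\alpha)$-biLipschitz.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:curved}]
Let $G$ be the component of $\Rb\setminus\overline\Omega$ containing $H^-$. Then $0,\infty\in\partial G$. We take $c_1(n)$ so small that Lemma \ref{lem:reflection} applies, and we let $X$ and $\sigma$ be as there, with $\sigma(\infty)=\infty$. We have $\Omega\subset\interior X\subset H$. Define on $G$ the function
\[
\eta(z)=\begin{cases}\min\{\alpha,d(z)\},&\text{if }z\in H^-,\\ \alpha,&\text{otherwise.}\end{cases}
\]
Since $\Omega\subset X\subset\overline H$, we have $\delta(I_z(X))\le\eta(z)$. Hence, by (R3),
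\begin{equation}\label{eq:dilatation}
\|D\sigma(z)^{-1}\|^n|\det D\sigma(z)|\le1+C\eta(z).
\end{equation}

\medskip
\noindent\emph{Part 1: Comparison of the two reflections.} We claim that for all $z\in G$
\begin{equation}\label{eq:comparison}
z_n\le C\alpha|z|\qquad\text{and}\qquad|\sigma(z)-z^*|\le C\eta(z)|z|.
\end{equation}
Suppose first that $z\in H^-$ and $d(z)\le\alpha$. Apply \eqref{eq:moments} to $I_z(X)\subset I_z(\overline H)$. By (R1) and \eqref{eq:inversion}, and because $\sigma(0)=0$, we obtain
\[
|\sigma(z)-z^*|\le Cd(z)|\sigma(z)-z|\le Cd(z)|z|.
\]
This is the second inequality of \eqref{eq:comparison} for such $z$. By Lemma \ref{lem:normal} it applies to $z=-re_n$. Thus, for $x\in\overline G$ with $|x|=r$, property (R2) gives $|x-re_n|\ge|x+re_n|-C\alpha r$. It follows that $x_n\le C\alpha|x|$, which proves the first inequality.

At the remaining points $z\in G$ we have $\eta(z)=\alpha$. Since $H^-\subset G\subset\{x_n\le C\alpha|x|\}$, the vertical line through any $y\in\partial H\cap\R^n$ meets $\partial G$ within distance $C\alpha|y|$ of $y$. Using (R2) at this boundary point, we get
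\[
\big||y-\sigma(z)|-|y-z|\big|\le C\alpha|z|\qquad\text{for }y\in\partial H\text{ with }|y|\le|z|.
\]
Comparing the squares of these distances for $y=0$ and $y=|z|e_l$ gives $|\sigma(z)_l-z_l|\le C\alpha|z|$ for $l<n$. Taking for $y$ the projection of $z$ then gives $\big||\sigma(z)_n|-|z_n|\big|\le C\alpha|z|$. Since $\sigma(z)_n>0$ and $z_n\le C\alpha|z|$, we conclude that $|\sigma(z)_n+z_n|\le C\alpha|z|$. This proves \eqref{eq:comparison}.

\medskip
\noindent\emph{Part 2: The test function.}
The closed connected sets $\overline G$ and $X=\sigma(\overline G)$ cover $\Rb$. As the sphere is unicoherent, their intersection $\partial G$ is connected. So there is an $(i,j)$-condenser $(E,F)$ in $\partial G\subset\overline\Omega$. Let $v$ be its potential.

Let $\psi$ be the radial function that equals one for $|x|\le2^{i+3}$ and for $|x|\ge2^{j-3}$, vanishes for $2^{i+4}\le|x|\le2^{j-4}$, and is affine in $\log|x|$ on the two annuli in between. Define
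\[
w=\psi\,(v\circ\sigma)+(1-\psi)v^*.
\]
This function is continuous on $\Rb$ and belongs to $W^{1,n}_{loc}(\Omega)$. Since $\sigma$ fixes $\partial G$, it equals $0$ on $E$ and $m$ on $F$. We record the errors with the measure
\[
d\mu=\big(\chi_Z|\nabla v|^n+\chi_U|z|^{-n}\big)\,dz,
\]
where
\[
Z=\{|z|<2^{i+5}\}\cup\{|z|>2^{j-5}\}\qquad\text{and}\qquad U=Z\cap\{2^{i+2}<|z|<2^{j-2}\}.
\]

Let $x\in\Omega$ and $z=\sigma(x)\in G$, and suppose that $\nabla\psi(x)\ne0$. By \eqref{eq:comparison} we have $|z-x^*|=|z^*-\sigma(z)|\le C\eta(z)|z|$. If $c_1(n)$ is small, the segment $[z,x^*]$ therefore lies in $U$. By Lemma \ref{lem:potential}(2),
\[
|v(z)-v^*(x)|\le C\eta(z)\qquad\text{and}\qquad|\nabla(v\circ\sigma)(x)|+|\nabla v^*(x)|+|\nabla\psi(x)|\le\frac C{|z|}.
\]
By the convexity of $|\cdot|^n$ it follows that, almost everywhere in $\Omega$,
\[
|\nabla w|^n\le\psi|\nabla(v\circ\sigma)|^n+(1-\psi)|\nabla v^*|^n+C\chi_U(z)\eta(z)|z|^{-n}.
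\]
We integrate over $\Omega$, and substitute $x=\sigma(z)$ in the first and the last term. The function $\psi\circ\sigma$ vanishes outside $Z$. Also $|\psi(\sigma(z))-\psi(z)|\le C\eta(z)$ by \eqref{eq:comparison}, because $\psi$ is a Lipschitz function of $\log|x|$ and $|z^*|=|z|$. Using \eqref{eq:dilatation}, we arrive at
\[
\int_\Omega|\nabla w|^n\le\int_G\psi|\nabla v|^n+\int_{\Omega^*}(1-\psi)|\nabla v|^n+C\int_G\eta\,d\mu ,
\]
where $\Omega^*\subset H^-\subset G$ is the mirror image of $\Omega$. By Lemma \ref{lem:potential}(3), the integral of $(1-\psi)|\nabla v|^n$ over $H^-\setminus\Omega^*$ is at least $4^{-n}S(i,j)$. Hence
\[
\int_\Omega|\nabla w|^n\le\int_G|\nabla v|^n-4^{-n}S(i,j)+C\int_G\eta\,d\mu .
\]
Now apply Lemma \ref{lem:closure} to $v/m$ and to $w/m$, and add the results. Since $\Omega$ and $G$ are disjoint, we get
\[
2\omega m\le M\Big(\omega m-4^{-n}S(i,j)+C\int_G\eta\,d\mu\Big).
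\]
By Lemma \ref{lem:potential}(1), this yields
\begin{equation}\label{eq:Smu}
S(i,j)\le C\eps(j-i)+C\int_G\eta\,d\mu .
\end{equation}

\medskip
\noindent\emph{Part 3: The error term.}
By the symmetry of the ends, it suffices to estimate the last integral over $G\cap B(0,2^{i+5})$. By Lemma \ref{lem:potential}(4), the ball $B(0,2^{i+5})$ has $\mu$-measure at most $C$, and its intersection with the slab $\{|z_n|<t2^i\}$ has $\mu$-measure at most $C\vartheta(t)$. The slab thus contributes at most $C\vartheta(t)\alpha$.

Let $z\in G\cap B(0,2^{i+5})$ lie outside the slab. If $c_1(n)$ is small, then $z_n<t2^i$ by \eqref{eq:comparison}, and so $z_n\le-t2^i$. By \eqref{eq:dz} we have $\eta(z)\le\min\{\alpha,Ct^{-2n}f_i\}$. Inserting these bounds in \eqref{eq:Smu} proves the lemma.
\end{proof}

\section{A geometric description of the almost extremal domains}\label{sec:structure}

We now combine Theorem \ref{thm:main} with Lemma \ref{lem:reflection} to prove Theorems \ref{thm:structure} and \ref{thm:equivalence}. What is still missing is the relation between $\alpha$ and flatness, and we treat its two directions separately.

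\begin{lemma}\label{lem:alphabeta}
Under the assumptions of Lemma \ref{lem:reflection} we have $\beta(G)\le C\alpha$.
\end{lemma}

\begin{proof}
Let $x\in\partial G\cap\R^n$ and $r>0$. We first find $z\in G$ with
\begin{equation}\label{eq:corkscrew}
|z-x|\le3r\qquad\text{and}\qquad|\sigma(z)-z|\ge r/8.
\end{equation}
Put $u=1/\varrho$. By \eqref{eq:derivatives} and \eqref{eq:b} we have $1\le|\nabla u|\le3$, and $u\le C\dist(\cdot,X)$ by \eqref{eq:quasihyperbolic}. Pick $x'\in G\cap B(x,r)$. The function $u(z)-|z-x'|^2/r$ is positive at $x'$, and its upper limit at every point of $\partial G$, including $\infty$, is non-positive. So it has a positive maximum at some $z\in G$. At this point $|z-x'|=r|\nabla u(z)|/2\in[r/2,3r/2]$, and $u(z)>|z-x'|^2/r\ge r/4$. By \eqref{eq:b}, this gives \eqref{eq:corkscrew}.

The function
\[
\ell(y)=\frac{|y-\sigma(z)|^2-|y-z|^2}{2|\sigma(z)-z|}
\]
is affine, and its gradient $\xi$ is a unit vector. By (R2) and \eqref{eq:corkscrew}, we have $\ell\le C\alpha r$ on $X\cap B(x,r)$ and $\ell\ge-C\alpha r$ on $\overline G\cap B(x,r)$. In particular, $|\ell(x)|\le C\alpha r$. Hence $\xi$ is as required in the definition of $C\alpha$-flatness.
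\end{proof}

\begin{lemma}\label{lem:betaalpha}
If $\Omega$ is a $\beta$-flat domain with non-empty exterior, then $\alpha(\Omega)\le C\beta$.
\end{lemma}

\begin{proof}
We may assume that $\beta$ is small. Every bounded M\"obius image of $\Omega$ is similar to $I_z(\Omega)$ for some $z\in\R^n\setminus\overline\Omega$. After a similarity, $0\in\partial\Omega$ and $|z|=\dist(z,\Omega)=1$.

For $k\ge1$, let $\xi_k$ be the unit vector given by flatness in $B(0,2^k)$. Comparing consecutive balls gives $|\xi_k-\xi_{k+1}|\le C\beta$, so $|\xi_k-\xi_1|\le Ck\beta$. Let $P=\{y\,:\,y\cdot\xi_1>0\}$, and let $z'$ be the mirror image of $z$ in $\partial P$. The ball $B(z,1)\subset B(0,2)$ misses $\Omega$, so $z\cdot\xi_1\le-1+2\beta\le-\frac12$.

Let $y$ belong to the symmetric difference of $\Omega$ and $P$, and let $k\ge1$ be minimal with $|y|<2^k$. Then $|y\cdot\xi_1|\le C\beta k2^k$ and $|y-z|\ge c2^k$. Therefore
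\[
\bigg|\frac{|y-z'|^2}{|y-z|^2}-1\bigg|=\frac{4|z\cdot\xi_1||y\cdot\xi_1|}{|y-z|^2}\le C\beta .
\]
By \eqref{eq:inversion}, this means that $I_z(\Omega)$ differs from the ball $I_z(P)$ only in a shell of relative width $C\beta$ around the boundary of that ball. Hence $\delta(I_z(\Omega))\le C\beta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:structure}]
By \eqref{eq:maininv} we have $\alpha(\Omega)\le C\eps$, which is at most $\alpha_0(n)$ if $\eps_0(n)$ is small. Claims (1) and (2) follow from Lemmata \ref{lem:reflection} and \ref{lem:alphabeta}.

For (3) we use the following theorem of Mattila and Vuorinen \cite{MV1990}. Suppose that $\beta$ is small and that $Y\subset\R^n$ is a bounded set such that, for every $x\in Y$ and all small $r$, the set $Y\cap B(x,r)$ lies within distance $\beta r$ of a hyperplane through $x$. Then $\dim_{\mathcal H}(Y)\le n-1+C\beta^2$. By (2), this applies to the bounded subsets of $\partial G$ with any small $\beta>C\eps$.
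\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:equivalence}]
Write $\alpha=\alpha(\Omega)$. By \eqref{eq:maininv}, \eqref{eq:MLambda}, \eqref{eq:MR} and Lemma \ref{lem:betaalpha},
\begin{equation}\label{eq:lower}
\alpha\le C\min\{M(\Omega)-2,\ \Lambda(\Omega)-2,\ R(\Omega)-1,\ \beta(\Omega)\}.
\end{equation}

Conversely, suppose that $\alpha$ is small. We apply Lemmata \ref{lem:reflection} and \ref{lem:alphabeta} with $G=\widetilde\Omega$, so that $\interior X=\Omega$ and $\partial G=\partial\Omega$. They give $R(\Omega)\le1+C\alpha$ and $\beta(\Omega)=\beta(G)\le C\alpha$. In particular, $\partial\Omega$ is porous and so has measure zero.

Let $\pi$ be the Lipschitz map that equals the identity on $\overline\Omega\cap\R^n$ and $\sigma$ on $G$, and put $\mathcal Eu=u\circ\pi$. If $u$ is the restriction of a smooth function on $\R^n$, then $\mathcal Eu$ is locally Lipschitz and
\[
\int_{\R^n}|\nabla\mathcal Eu|^n\le(2+C\alpha)\int_\Omega|\nabla u|^n.
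\]
A domain that is sufficiently flat at all scales is uniform \cite{LMS2014}, and hence an $L^{1,n}$-extension domain \cite{J1981}. By extending and mollifying, we see that the inequality holds for all $u\in L^{1,n}(\Omega)$. Thus $M(\Omega)\le\Lambda(\Omega)\le2+C\alpha$.

Together with \eqref{eq:lower}, this proves the theorem for all the numbers except $M(\widetilde\Omega)-2$. That number is covered by applying the result to $\widetilde\Omega$, which satisfies the same hypotheses and has $R(\widetilde\Omega)=R(\Omega)$.
\end{proof}

\section{Domains showing the sharpness of the results}\label{sec:examples}

We begin with the linear rate. For $0<t\le1$, let $\Omega_t$ be the image of the unit ball under the map that multiplies $x_n$ by $1+t$. This map changes capacities by at most the factor $(1+t)^n$. Therefore
\[
M(\Omega_t)\le2(1+t)^{2n}\le2+Ct,\qquad\text{whereas}\qquad\delta(\Omega_t)=1-(1+t)^{1-n}\ge t/2.
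\]
So $\delta(\Omega)$ cannot be replaced in \eqref{eq:main} by a lower power of it. The optimality of the linear rates in Theorem \ref{thm:structure}(1) and (2) is contained in Theorem \ref{thm:equivalence}.

Next we consider the dimension bound. By Becker and Pommerenke \cite{BP1987}, for every small $t>0$ there is a $(1+t)$-quasicircle of Hausdorff dimension at least $1+ct^2$. Move one of its points to $\infty$, and let $D\subset\R^2$ be one of its two sides. Then $M(D)\le2(1+t)^2$, so $\beta(D)\le Ct$ by Theorem \ref{thm:equivalence} in the plane. The domain $\Omega=D\times\R^{n-2}$ is just as flat. Theorem \ref{thm:equivalence} in $\R^n$ now gives
\[
M(\Omega)\le2+Ct,\qquad\text{while}\qquad\dim_{\mathcal H}(\partial\Omega)\ge n-1+ct^2.
\]
Thus the exponent $2$ in Theorem \ref{thm:structure}(3) is optimal in every dimension.

The smallness assumption in Theorem \ref{thm:equivalence} is needed already in $\R^3$. By \cite[Theorem 1.2]{GBRT2022} there is a bounded $W^{1,3}$-extension domain $\Omega\subset\R^3$ that is the image of a ball under a homeomorphism of $\R^3$ and has $\dim_{\mathcal H}(\partial\Omega)=3$. A bounded $W^{1,3}$-extension domain is an $L^{1,3}$-extension domain, so $M(\Omega)<\infty$. On the other hand, a domain with a quasiconformal reflection is uniform \cite{Y1994}, so its boundary is porous and has dimension less than three. Hence $R(\Omega)=\infty$.

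Finally, the exponent of the Sobolev space matters. Let $n\ge3$ and $1\le p\le n-1$, write $x=(x',x_n)$, and let $\Omega=\{|x'|>1\}$. For $0<|x'|<1$ put $\mathcal Eu(x)=u(x'/|x'|^2,x_n)$. A change of variables gives
\[
\int_{\{0<|x'|<1\}}|\nabla\mathcal Eu|^p\le\int_\Omega|\nabla u(y)|^p|y'|^{2p-2(n-1)}\,dy\le\int_\Omega|\nabla u|^p .
\]
The axis is removable, since it has zero $(n-1)$-dimensional measure. Thus $\mathcal E$ is an $L^{1,p}$-extension operator with $\|\mathcal E\|^p\le2$, as for a half-space. Yet $\Omega$ is not contractible, and its boundary is not flat at large scales.

\end{document}
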